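\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\ku}{\mathcal}
\newcommand{\Int}{{\rm Int}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\title{Infinite asymptotic games with one extra digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 46B03, Secondary 03E15}
\keywords{Infinite asymptotic games, block trees, analytic sets, unfolding.}

\begin{abstract}
We give a short, self-contained proof of Rosendal's criteria for the existence of winning strategies in analytic and coanalytic infinite asymptotic games in subspaces of Banach spaces with an F.D.D. Letting the second player add a binary digit to each move removes all Ramsey theory and measurable selection from the argument. It also shows that the games are determined without any enlargement of the payoff set.
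\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Suppose that every weakly null tree in a Banach space has a branch with a given property. One would like to deduce that \emph{all} sufficiently well separated block sequences have this property, at least approximately. The link between the two statements is the \emph{infinite asymptotic game}. E. Odell and T. Schlumprecht \cite{os} made the deduction for closed properties and used it to embed spaces into $\ell_p$ sums of finite-dimensional spaces. C. Rosendal \cite{iag} extended it to all coanalytic properties. His main result, Corollary 15 of \cite{iag}, is Corollary \ref{coanalytic} below, and its analytic counterpart, Theorem 14 of \cite{iag}, is Theorem \ref{analytic}.

Rosendal's proof is Ramsey theoretic. Silver's theorem gives a homogeneous set of integers, and the Jankov--von Neumann theorem measurably selects a sequence of vectors for each of its infinite subsets. A fusion argument, which appeals to Silver's theorem again at every step, then stabilises the selection. He mentions a more direct approach through determinacy, but notes that it is confined to Borel sets.

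We show that the direct approach does reach analytic sets, and that the determinacy it needs can be proved in a few lines. Player II is asked to append a digit, $0$ or $1$, to each move. Membership of an analytic set then turns into the condition that the play visit a fixed set of positions infinitely often. If II can achieve this, her strategy is already a tree. If I can prevent it, we take maxima of his strategy over finite sets of positions to obtain the required separation. The digits cost nothing in this last step, since they keep those sets finite.

The individual devices are known, and our contribution is to combine them into a proof of Rosendal's theorem. Lemma \ref{wolfe} is a form of P. Wolfe's theorem on $G_\delta$ games \cite{wolfe}. Having a player spell out a witness is the classical method of unfolding \cite[Section 21]{kechris}. A version of Gowers' game with digits appears in \cite[Section 5]{exact}, and N. de Rancourt \cite[Section 3]{rancourt} unfolds with digits to derive, from Borel determinacy, a Ramsey principle that involves passing to a subspace. The use of finite nets on a strategy for I comes from \cite{os} and \cite[Theorem 6]{exact}. The way a tree is read off from a strategy for II is that of \cite[Theorem 1]{iag}, where it is credited to D. A. Martin.

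Closely related discrete results are A. W. Miller's dichotomy between Hechler and Laver trees \cite{miller} and Rosendal's theorem that analytic sets are strategically Ramsey \cite[Theorem 5]{exact}. Their proofs could also be adapted to the present setting. Both work through a Souslin scheme and merge infinitely many strategies for I at each of its nodes, a step that is not needed here.

The whole proof is in Section \ref{theory}, and Section \ref{applications} records some variants. From descriptive set theory the reader needs only the definition and elementary closure properties of analytic sets, recalled in subsection \ref{descriptive}.

\section{Theory}\label{theory}

\subsection{The approximate game}\label{game}
Throughout this section, $E$ is a closed subspace of a Banach space $F$ with a finite-dimensional decomposition (F.D.D.) $(F_i)_{i\in\N}$. We write $\ku S_E$ for the unit sphere of $E$ and $\ku S_E^\infty$ for its countable power, which is a Polish space. Intervals of $\N$ are finite and non-empty, and an inequality involving intervals is meant to hold for all their elements. For an interval $J$ and $\delta>0$, let $P_J$ be the canonical projection onto $\bigoplus_{i\in J}F_i$ and put
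$$
S(J,\delta)=\{x\in\ku S_E : \|x-P_Jx\|<\delta\}.
$$

As in \cite{iag}, $\Delta>0$ stands for a decreasing sequence $(\delta_k)$ of positive reals tending to $0$. For $\A\subseteq\ku S_E^\infty$, with $\sim$ denoting complementation, set
$$
\A_\Delta=\{(y_k)\in\ku S_E^\infty : \exists (x_k)\in\A\;\forall k\;\|x_k-y_k\|<\delta_k\},
\qquad
\Int_\Delta(\A)={\sim}\big(({\sim}\A)_\Delta\big).
$$

In round $k$ of the \emph{$\Delta$-game}, player I names $n_k\in\N$. Player II answers with an interval $J_k>n_k$, lying after all her earlier intervals, and a vector $x_k\in S(J_k,\delta_k)$.
$$
\begin{array}{cccccccc}
{\bf I} & n_0 & & n_1 & & n_2 & & \ldots\\
{\bf II} & & (x_0,J_0) & & (x_1,J_1) & & (x_2,J_2) & \ldots
\end{array}
$$
The \emph{outcome} is $(x_k)$. A player has a strategy to \emph{play in} a set if that player can force the outcome to belong to it. Should II have no legal answer, which can happen only when $\dim E<\infty$, she loses.

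\begin{defi}
A \emph{$\Delta$-block tree} is a non-empty set $T$ of finite sequences in $\ku S_E$, closed under initial segments, with the following property. For each $t\in T$, of length $k$ say, the vectors $y$ with $t^\frown y\in T$ can be listed as $y_0,y_1,\ldots$ so that $y_n\in S(K_n,\delta_k)$ for some intervals $K_n$ with $\min K_n\to\infty$. The set of infinite branches of $T$ is denoted by $[T]$.
\end{defi}

\begin{defi}
The symbol $(m_j)$ always denotes a strictly increasing sequence in $\N$. We write $\ku R_\Delta(m_j,x_k)$ if there are intervals $J_k$ such that $x_k\in S(J_k,\delta_k)$ for all $k$ and
$$
m_0<J_0\quad\&\quad\forall k\;\exists j\;\; J_k<m_j<m_{j+1}<J_{k+1}.
$$
\end{defi}

Each of these two notions comes with an obvious strategy in the $\Delta$-game.
\begin{itemize}
\item[(S1)] Given $(m_j)$, player I can force $\ku R_\Delta(m_j,x_k)$. He opens with $m_0$ and answers $J_k$ by $m_{j+1}$, where $j$ is least with $J_k<m_j$.
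\item[(S2)] Given a $\Delta$-block tree $T$, player II can play in $[T]$. At the current node she plays $(y_n,K_n)$ with $n$ large enough for this to be legal.
\end{itemize}

\subsection{Two lemmas from descriptive set theory}\label{descriptive}
A subset of a Polish space is \emph{analytic} if it is empty or a continuous image of $\N^\N$, and \emph{coanalytic} if its complement is analytic. Borel sets are analytic, and analytic sets are closed under countable intersections and under continuous images and preimages \cite[Section 14]{kechris}. In particular, if $\A\subseteq\ku S_E^\infty$ is analytic then so is $\A_\Delta$, being a projection of the intersection of $\A\times\ku S_E^\infty$ with a $G_\delta$ set.

\begin{lemme}\label{digits}
Let $X$ be Polish and $\C\subseteq X^\infty$ analytic. There is a set $Q$ of finite sequences in $X\times\{0,1\}$ such that $(x_k)\in\C$ if and only if, for some digits $\eps_k\in\{0,1\}$,
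$$
(x_i,\eps_i)_{i\leq k}\in Q\quad\text{for infinitely many }k.
$$
\end{lemme}

\begin{proof}
If $\C=\emptyset$, take $Q=\emptyset$. Otherwise, let $\Omega$ be the space of binary sequences with infinitely many $1$'s. The gaps between the $1$'s identify $\Omega$ with $\N^\N$, so there is a continuous surjection $\phi\colon\Omega\to\C$. Put $(x_i,\eps_i)_{i\leq k}$ in $Q$ if $\eps_k=1$ and some $\eta\in\Omega$ satisfies $\eta_i=\eps_i$ and $\phi(\eta)_i=x_i$ for all $i\leq k$.

If $x=\phi(\eps)$, then every $k$ with $\eps_k=1$ works. Conversely, suppose that infinitely many $k$ work for $x$ and $\eps$, with witnesses $\eta^k$. Then $\eps\in\Omega$, $\eta^k\to\eps$ and $\phi(\eta^k)\to x$, whence $x=\phi(\eps)\in\C$.
\end{proof}

The next lemma concerns any game played in rounds, each consisting of a move by I and a reply by II, in which I always has a move and II loses if she has none. A \emph{position} is a finite play made up of complete rounds.

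\begin{lemme}[Wolfe]\label{wolfe}
For any set $Q$ of positions, either II has a strategy to visit $Q$ infinitely often, or I has a strategy allowing only finitely many visits to $Q$.
\end{lemme}

\begin{proof}
Let $W$ be the set of positions from which I has a strategy allowing only finitely many visits to $Q$. Let $L$ be the set of positions from which II can force the play into $Q\setminus W$ after one or more rounds.

We claim that every position $p\notin L$ belongs to $W$. At any position outside $L$, player I has a move to which no reply leads into $L\cup(Q\setminus W)$, for otherwise that position would be in $L$. Let him keep making such moves, starting from $p$. If the play ever enters $Q$, it does so at a position in $W$, and he then switches to a strategy witnessing this. In either case $Q$ is visited finitely often, which proves the claim.

If the empty position is in $W$, we are done. If not, it is in $L$, so II can reach $Q\setminus W$. By the claim $Q\setminus W\subseteq L$, so she can do so again, and so on forever.
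\end{proof}

\subsection{Strategies and trees}
Rosendal's theorem is a consequence of the following dichotomy.

\begin{thm}\label{dichotomy}
Let $\A\subseteq\ku S_E^\infty$ be analytic, $\Delta>0$ and $\Gamma=(\gamma_k)=\Delta/4$. Then at least one of the following holds.
\begin{enumerate}
\item There is a $\Delta$-block tree $T$ with $[T]\subseteq\A_\Delta$.
\item There is $(m_j)$ such that no $(x_k)\in\A_\Gamma$ satisfies $\ku R_\Gamma(m_j,x_k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $Q$ from Lemma \ref{digits} for the set $\C=\A_\Delta$. Modify the $\Delta$-game by letting II play triples $(x_k,J_k,\eps_k)$, where $\eps_k\in\{0,1\}$ is arbitrary, and regard a position as lying in $Q$ if its sequence of vectors and digits does. Lemma \ref{wolfe} leaves two cases.

\medskip
\noindent{\em Case 1: II has a strategy $\tau$ to visit $Q$ infinitely often.}
We build $T$ level by level, attaching to each $t\in T$ a position $p(t)$ which follows $\tau$ and whose vectors are the terms of $t$. Start with $p(\emptyset)=\emptyset$. Given $t$, let $y_n$ and $K_n>n$ be the vector and interval with which $\tau$ answers the move $n$ at $p(t)$. The successors of $t$ are the sequences $t^\frown y$ with $y\in\{y_0,y_1,\ldots\}$. We obtain $p(t^\frown y)$ by adding to $p(t)$ the round corresponding to the least $n$ with $y_n=y$.

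By the rules of the game, $T$ is a $\Delta$-block tree. The positions attached to the nodes of a branch extend one another and form a play following $\tau$. So the branch lies in $\A_\Delta$ by Lemma \ref{digits}, and (1) holds.

\medskip
\noindent{\em Case 2: I has a strategy $\sigma$ allowing only finitely many visits to $Q$.}
We view $\sigma$ as a function of II's earlier moves, with value $0$ on sequences of triples that cannot be played against it.

For each $J$ and $k$, the set $P_J\big(S(J,\gamma_k)\big)$ is bounded in a finite-dimensional space. So there is a finite set $D(J,k)\subseteq S(J,\gamma_k)$ whose image under $P_J$ is $\gamma_k$-dense in it. Thus, for each $x\in S(J,\gamma_k)$, some $y\in D(J,k)$ satisfies
$$
\|x-y\|\leq\|x-P_Jx\|+\|P_Jx-P_Jy\|+\|P_Jy-y\|<3\gamma_k.
$$
For $N\in\N$, let $H_N$ be the set of all finite sequences $(y_i,J_i,\eps_i)_{i\leq k}$ with
$$
J_0<\ldots<J_k<N,\qquad y_i\in D(J_i,i),\qquad \eps_i\in\{0,1\}.
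$$
Since $H_N$ is finite, we can choose $m_0<m_1<\ldots$ with
$$
m_0\geq\sigma(\emptyset)\qquad\text{and}\qquad m_{j+1}\geq\sigma(q)\quad\text{for all }q\in H_{m_j}.
$$

Suppose that some $(x_k)\in\A_\Gamma$ satisfies $\ku R_\Gamma(m_j,x_k)$, as witnessed by $(J_k)$. Pick $y_k\in D(J_k,k)$ with $\|x_k-y_k\|<3\gamma_k$. Then $(y_k)\in\A_{4\Gamma}=\A_\Delta$, so Lemma \ref{digits} supplies digits $(\eps_k)$ for it. Let II play the triples $(y_k,J_k,\eps_k)$ against $\sigma$.

These moves are legal. Indeed, $y_k\in S(J_k,\delta_k)$ and $\sigma(\emptyset)\leq m_0<J_0$. Moreover, if $J_k<m_j<m_{j+1}<J_{k+1}$, then her first $k+1$ moves form an element of $H_{m_j}$, so the next move of $\sigma$ is at most $m_{j+1}<J_{k+1}$. But the resulting play visits $Q$ infinitely often, contrary to the choice of $\sigma$. Hence (2) holds.
\end{proof}

\begin{thm}[Rosendal]\label{analytic}
For analytic $\A\subseteq\ku S_E^\infty$, the conditions below are equivalent.
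\begin{itemize}
\item[(a)] For all $\Delta>0$ and $(m_j)$, some $(x_k)\in\A_\Delta$ satisfies $\ku R_\Delta(m_j,x_k)$.
\item[(b)] For all $\Delta>0$, II has a strategy in the $\Delta$-game to play in $\A_\Delta$.
\item[(c)] For all $\Delta>0$, some $\Delta$-block tree $T$ satisfies $[T]\subseteq\A_\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
Condition (a), applied to $\Delta/4$, excludes alternative (2) of Theorem \ref{dichotomy}, so (a) implies (c). By (S2), (c) implies (b). Playing the strategy of (b) against (S1) gives (a).
\end{proof}

\begin{cor}[Rosendal]\label{coanalytic}
For coanalytic $\B\subseteq\ku S_E^\infty$, the conditions below are equivalent.
\begin{itemize}
\item[(d)] For some $\Delta>0$ and $(m_j)$, every $(x_k)$ with $\ku R_\Delta(m_j,x_k)$ lies in $\Int_\Delta(\B)$.
\item[(e)] For some $\Delta>0$, I has a strategy in the $\Delta$-game to play in $\Int_\Delta(\B)$.
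\item[(f)] For some $\Delta>0$, every $\Delta$-block tree has a branch in $\Int_\Delta(\B)$.
\end{itemize}
\end{cor}

\begin{proof}
By (S1), (d) implies (e). Playing the strategy of (e) against (S2) gives (f). Finally, let $\A={\sim}\B$, so that $\Int_\Delta(\B)={\sim}(\A_\Delta)$. If (f) holds for $\Delta$, then alternative (1) of Theorem \ref{dichotomy} fails, and alternative (2) is (d) for $\Delta/4$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Exact determinacy}
The passage from $\Delta$ to $\Delta/4$ was needed only to produce $(m_j)$. The game itself is determined without approximation.

\begin{prop}\label{exactdet}
Let $\C\subseteq\ku S_E^\infty$ be analytic and $\Delta>0$. Either some $\Delta$-block tree has all its branches in $\C$, so that II has a strategy in the $\Delta$-game to play in $\C$, or I has a strategy in the $\Delta$-game to play in ${\sim}\C$.
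\end{prop}

\begin{proof}
Consider the game with digits for the set $Q$ that Lemma \ref{digits} associates with $\C$. Case 1 above yields the tree. In Case 2, let I play, in round $k$ of the ordinary $\Delta$-game, the maximum of $\sigma$ over the $2^k$ ways of appending digits to II's previous moves. Her moves are then legal against $\sigma$ for every choice of digits. So no choice of digits gives infinitely many visits to $Q$, and the outcome is not in $\C$.
\end{proof}

Taking $\C=({\sim}\B)_\Delta$, we see that (e) and (f) are equivalent for each $\Delta$ separately.

\subsection{Normed spaces with a basis}
The same proof gives Theorems 2 and 3 of \cite{iag}, which deal with genuine block sequences. Let $E$ now be a normed vector space with a normalised algebraic basis $(e_i)$. Let $bb(e_i)$ be the set of normalised block sequences, and compute expansions and complements inside it. Let $S(J)$ be the set of unit vectors whose support has $J$ as its smallest enclosing interval.

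Replace $S(J,\delta)$ by $S(J)$ in subsection \ref{game}. The $\Delta$-game then becomes the infinite asymptotic game (IAG) of \cite{iag}, and $\ku R_\Delta$ becomes the relation $\ku R$ of that paper. A \emph{block tree} is a non-empty tree of finite normalised block sequences in which the vectors extending any given node form an infinite block sequence.

\begin{thm}[Rosendal]
Theorem \ref{analytic} and Corollary \ref{coanalytic} hold for analytic $\A\subseteq bb(e_i)$ and coanalytic $\B\subseteq bb(e_i)$, with {\rm (IAG)}, block trees and $\ku R$ in place of the $\Delta$-game, $\Delta$-block trees and $\ku R_\Delta$.
\end{thm}

\begin{proof}
The space $E$ is a countable union of finite-dimensional, hence closed, subspaces of its completion $X$. So analytic subsets of $bb(e_i)$ are analytic in $X^\infty$, and Lemma \ref{digits} applies. Two adjustments are needed in the proof of Theorem \ref{dichotomy}. In Case 1, keep only a subsequence of $(y_n)$ that is a block sequence, which is possible as the support of $y_n$ lies after $n$. In Case 2, take for $D(J,k)$ a finite $\gamma_k$-dense subset of the totally bounded set $S(J)$. The rest, including (S1) and (S2), is unchanged.
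\end{proof}

\end{document}
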